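\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fr}[1]{\mathfrak{#1}}

\begin{document}
\title{Homogeneous flows, local torus actions and the Weinstein conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weinstein conjecture, Seifert conjecture, Reeb vector fields,
homogeneous flows, monodromy}

\begin{abstract}
We prove the Weinstein conjecture, in every dimension, for Reeb flows that are
time changes of homogeneous flows. The Lie group is arbitrary, and the contact
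form need not be invariant. Thus homogeneous dynamics, the source of the
classical Hamiltonian flows without periodic orbits, contains no counterexample.
We also prove the conjecture for contact forms invariant under a locally defined
torus action with virtually solvable monodromy. The general conjecture is not
settled here.
\end{abstract}
\maketitle

\section{Introduction}
Seifert \cite{Seifert} asked whether a flow on $S^3$ without fixed points can
avoid having a periodic orbit. It can, by K.~Kuperberg \cite{Kuperberg}. So can
a smooth Hamiltonian flow on a sphere, see Ginzburg \cite{Ginzburg} and, in
$\R^4$, Gonz\'alez-Prieto, Miranda, Peralta-Salas and Ramos \cite{GMPR}.
What remains of the question is the conjecture of Weinstein \cite{Weinstein}
that a Reeb vector field on a closed manifold has a periodic orbit. This holds
for hypersurfaces of contact type in $\R^{2n}$ \cite{Viterbo}, in the overtwisted
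case \cite{Hofer,AH}, and in dimension three \cite{Taubes}. In higher dimensions
it is largely open.

Savelyev \cite{Savelyev} proposed an approach through an extension of the Fuller
index \cite{Fuller}, and asked which qualitative properties set Reeb vector
fields apart from other non-singular ones. A natural place to test both the
conjecture and this question is homogeneous dynamics, where the simplest
aperiodic Hamiltonian flows are found.

\begin{definition}\label{def:hom}
Let $G$ be a connected Lie group, $K$ a compact subgroup, and $\Gamma$ a discrete
subgroup acting freely on $G/K$, with $M=\Gamma\backslash G/K$ compact. Let
$X\in\fr g\setminus\fr k$ be fixed by $\Ad K$. The flow
$\Gamma gK\mapsto\Gamma g\exp(tX)K$ on $M$ is called a
\textbf{\emph{homogeneous flow}}. We also write $X$ for its generator.
\end{definition}

Two such flows come close to contradicting the conjecture. The horocycle flow of
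a closed hyperbolic surface is minimal \cite{Hedlund}, and spans the kernel of an
exact 2-form. An irrational linear flow on $T^{2n+1}$ is minimal, and spans the
kernel of a stable 2-form which is not exact, see Zehnder \cite{Zehnder} and
Herman \cite{Herman}. One might hope to combine the two mechanisms in a large
group. Our first theorem says that this is impossible.

\begin{theorem}\label{thm:hom}
Let $X$ generate a homogeneous flow on $M$. Suppose that a positive function
times $X$ is the Reeb vector field of a smooth contact form on $M$. Then $X$ has
a periodic orbit.
\end{theorem}

The contact form is not assumed to have any relation to $G$, and the flow is not
assumed to be ergodic. For aperiodic homogeneous flows we get a dynamical
property that Reeb flows cannot have.

\begin{corollary}\label{cor}
Suppose that a homogeneous flow without periodic orbits spans the kernel of an
exact 2-form $d\lambda$. Then it has an invariant probability measure $\nu$ with
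$\int\lambda(X)\,d\nu=0$.
\end{corollary}

\begin{proof}
We use the standard averaging argument, cf.\ \cite{GN}. If there is no such
$\nu$, then by convexity these integrals all have one sign, which we may take to
be positive. The Birkhoff averages of $\lambda(X)$ over a long time are then
positive everywhere. The corresponding average of $\lambda$ is a contact form
with differential $d\lambda$. This contradicts Theorem \ref{thm:hom}.
\end{proof}

\subsection{Reeb vector fields and local symmetry}
The proof of Theorem \ref{thm:hom} leads to torus actions that are defined only
locally. These are essentially the pure $F$-structures of Cheeger and Gromov
\cite{CG}.

\begin{definition}\label{def:local}
Let $\widetilde M\to M$ be a connected regular covering with deck group $\Gamma$,
and let $V\neq0$ be a real vector space with a lattice $\Lambda$. A
\textbf{\emph{local torus action}} on $M$ is an action of $V$ on $\widetilde M$
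such that:
\begin{itemize}
\item The map sending $v\in V$ to its generating vector field $v^\#$ is
injective.
\item $\Lambda$ acts by deck transformations.
\item $\gamma_*v^\#=(\rho(\gamma)v)^\#$ for a homomorphism
$\rho:\Gamma\to GL(\Lambda)$.
\end{itemize}
The group $\rho(\Gamma)$ is the \textbf{\emph{monodromy}}. A form on $M$ is
invariant if its lift is.
\end{definition}

\begin{theorem}\label{thm:torus}
Let $\lambda$ be a contact form on a closed manifold, invariant under a local
torus action with virtually solvable monodromy. Then its Reeb vector field has a
periodic orbit.
\end{theorem}

The tori can have any codimension, and the Reeb flow need not be tangent to them.
For trivial monodromy the theorem is classical: one maximizes the moment map of
a circle. See Banyaga \cite{Banyaga}, Banyaga and Rukimbira \cite{BR}, and, for
contact foliations, Finamore \cite{Finamore}. These are the closest earlier
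results I know. With infinite monodromy there need be no circle acting on any
finite cover, and the components of the moment map are unbounded. Such actions
occur on the contact manifolds built from number fields by Massot,
Niederkr\"uger and Wendl \cite{MNW}.

\begin{remark}
The simplest example is $e^tdx+e^{-t}dy$ on a hyperbolic torus bundle. Its
periodic orbits fill tori, and the Fuller index of each torus is zero. So the
orbits we find can be invisible to the index used in \cite{Savelyev}. They exist
for an arithmetic reason: the set of directions in $V$ taken by the Reeb vector
field is forced to contain a rational one.
\end{remark}

These results fall short of the Weinstein conjecture. They concern the given
flow, and say nothing about other contact forms with the same kernel. I have also
not been able to prove the following special case.

\begin{conjecture}
Theorem \ref{thm:torus} holds for arbitrary monodromy.
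\end{conjecture}

Section \ref{sec:ext} gives a criterion that makes sense for any monodromy, and
from which Theorem \ref{thm:torus} follows.

\section{Local torus actions and their moment maps}
Throughout, $M$ is closed and connected of dimension $2n+1$, $\lambda$ is a
contact form on $M$, and $R$ is its Reeb vector field. Lifts to coverings are
denoted by the same letters. Rationality in $V$ and $V^*$ refers to $\Lambda$.

A local torus action gives an ordinary action of the torus $V/\Lambda$ on
$\widetilde M/\Lambda$. It restricts to any non-zero rational
$\Gamma$-invariant subspace of $V$. We may always replace $\Gamma$ by a subgroup
of finite index, since periodic orbits in a finite cover project to periodic
orbits.

\begin{lemma}\label{lem:average}
Suppose that a local torus action preserves $d\lambda$ and a vector field $X$
positively proportional to $R$. Then there is an invariant contact form
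$\lambda'$ with $d\lambda'=d\lambda$ and $\lambda'(X)>0$.
\end{lemma}

\begin{proof}
Average $\lambda$ over $V/\Lambda$. As $\Gamma$ normalizes the action and
preserves the Haar measure, the average descends to $M$. It has the two stated
properties, and they imply that it is contact.
\end{proof}

For the rest of this section $\lambda$ is invariant. Set
\[
h_v=\lambda(v^\#),\qquad \mu:\widetilde M\to V^*,\quad
\langle\mu(x),v\rangle=h_v(x).
\]
The moment map $\mu$ is $\Gamma$-equivariant. By Cartan's formula
$dh_v=-i_{v^\#}d\lambda$, so that
\begin{equation}\label{eq:crit}
dh_v(x)=0\iff v^\#(x)=h_v(x)R(x).
\end{equation}
The action is \emph{locally free} if $v^\#$ has no zeros for $v\neq0$. In that
case \eqref{eq:crit} shows that $(s,x)\mapsto s\mu(x)$ is a submersion from
$\R_+\times\widetilde M$ to $V^*$.

\begin{lemma}\label{lem:crit}
If $v$ is rational and $h_v$ has a non-zero critical value, then $R$ has a
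periodic orbit in $M$. This happens if $\dim V=1$, or if the monodromy fixes a
non-zero vector.
\end{lemma}

\begin{proof}
The Reeb flow preserves $v^\#$ and $h_v$. So by \eqref{eq:crit} the Reeb orbit of
the critical point is an orbit of $v^\#$. A multiple of $v$ lies in $\Lambda$,
so this orbit closes up in $M$. If $V=\R v$, then $h_v^2$ descends to $M$ and is
not identically zero, and we take its maximum. The fixed space of the monodromy
is rational, so in the last case we restrict to a rational line in it.
\end{proof}

\begin{lemma}\label{lem:tangent}
If the action is locally free, there are $x\in\widetilde M$ and $v\in V$ with
$v^\#(x)=R(x)$.
\end{lemma}

\begin{proof}
The open set $\R_+\mu(\widetilde M)$ contains a rational $\chi\ne0$. Consider the
pairs $(t,x)$ with $t>0$ and $\mu(x)=t\chi$. Some $\gamma\in\Gamma$ moves $x$
into a fixed compact set, and then $t\gamma\chi=\mu(\gamma x)$ is bounded. The
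orbit $\Gamma\chi$ consists of non-zero points of a lattice. So $t$ is bounded,
and along a maximizing sequence $\gamma\chi$ takes finitely many values. Hence
the supremum of $t$ is attained, at a point $x$. There $d\mu$ cannot be onto, so
$dh_v(x)=0$ for some $v\neq0$. Apply \eqref{eq:crit} and rescale $v$.
\end{proof}

The vector $v$ given by this lemma need not be rational.

\section{An extension of Theorem \ref{thm:torus} and its proof}\label{sec:ext}
Fix an inner product on $V$, and use it to identify $V$ with $V^*$.

\begin{definition}
A vector $v_0\in V$ is \textbf{\emph{escaping}} if it has a neighborhood $W$ such
that each bounded subset of $V$ meets $AW$ for only finitely many
$A\in\rho(\Gamma)$. It is an \textbf{\emph{exterior normal}} if there are
$\mu_0\in\mu(\widetilde M)$ and $C,\delta>0$ such that
\begin{equation}\label{eq:normal}
\langle\mu(x)-\mu_0,v_0\rangle\le C|\mu(x)-\mu_0|^2
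\quad\text{whenever } |\mu(x)-\mu_0|\le\delta.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:ext}
Let $\lambda$ be invariant under a locally free local torus action. If there is
a non-zero escaping exterior normal $v_0$, then $R$ has a periodic orbit.
\end{theorem}

The proof is a hands-on form of Fourier inversion for sheaves, as in Kashiwara
and Schapira \cite{KS}, together with the interleaving argument of persistent
homology.

Assume that there is no periodic orbit. Replace $\widetilde M$ by
$\widetilde M/\ker\rho$, and give it a metric lifted from $M$. Let $W$ be a closed
ball of radius $r$ about $v_0$, which is as in the definition and does not contain
$0$. By local freeness and Lemma \ref{lem:crit}, $h_w$ has no critical points for
rational $w\in W$. We write $H_c^*$ for sheaf cohomology with compact supports
and $\mathbb Z_2$ coefficients.

\begin{lemma}\label{lem:vanish}
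For every $w\in W$ and all $c<c'$ we have $H_c^*(\{c<h_w\le c'\})=0$.
\end{lemma}

\begin{proof}
Take $L>|c|+|c'|+3$. We claim that
\[
P=\{|h_w|\le L,\ |dh_w|\le1\}
\]
is compact. Indeed $|w^\#|$ is bounded on $P$. If $\gamma$ moves a point of $P$
into a fixed compact set, then $|\rho(\gamma)w|$ is bounded, by local freeness.
This leaves finitely many $\gamma$.

Let $\psi$ be a compactly supported function equal to $1$ near $P$. Given
$0<\epsilon<1$, choose a rational $w'\in W$ so close to $w$ that
$h'=h_w+\psi h_{w'-w}$ satisfies
\[
|h'-h_w|<\epsilon,\qquad |dh'-dh_w|<1/2.
\]
Near $P$ we have $h'=h_{w'}$, which has no critical points. So $|dh'|$ has a
positive lower bound on $\{|h'|\le L-1\}$. The metric is complete, and therefore
the flow of $\nabla h'/|\nabla h'|^2$ makes $h'$ a trivial fibration over
$(1-L,L-1)$.

Put $E(s)=H_c^*(\{h_w>s\})$ and $E'(s)=H_c^*(\{h'>s\})$. A half-open interval has
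vanishing $H_c^*$, so $E'(c'+\epsilon)\to E'(c+\epsilon)$ is an isomorphism. We
also have the maps
\[
E(s+2\epsilon)\to E'(s+\epsilon)\to E(s),
\]
and $E(s)$ is the direct limit of $E(s+2\epsilon)$ as $\epsilon\to0$.

A class in $E(c)$ comes from $E(c+2\epsilon)$ for small $\epsilon$. Hence it comes
from $E'(c'+\epsilon)$, and so from $E(c')$. Now let $z\in E(c')$ vanish in
$E(c)$. For small $\epsilon$ it comes from a class in $E(c'+2\epsilon)$ that
vanishes in $E(c+2\epsilon)$. That class vanishes in $E'(c+\epsilon)$, hence in
$E'(c'+\epsilon)$, and so $z=0$. Thus $E(c')\to E(c)$ is an isomorphism, which is
the assertion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ext}}
Let $B\subset V$ be the open ball of radius $r$ about $0$, and let $C'=C+1$.
Choose a convex function $q\ge0$ on $B$ that tends to $\infty$ at $\partial B$
and equals $|u|^2/4C'$ for $|u|\le r/2$. Set
\[
\nu(x)=\mu(x)-\mu_0,\qquad
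\Phi(x,u)=\langle\nu(x),v_0+u\rangle+q(u),\qquad
f(x)=\min_{u\in B}\Phi(x,u).
\]
For $\epsilon>0$, the fibers of $\{-\epsilon<\Phi\le\epsilon\}\to B$ have
vanishing $H_c^*$, by Lemma \ref{lem:vanish}. By proper base change so does the
total space. Hence the restriction
\[
H_c^*(\{\Phi\le\epsilon\})\to H_c^*(\{\Phi\le-\epsilon\})
\]
is an isomorphism. For each $c$ the projection $\{\Phi\le c\}\to\{f\le c\}$ is
proper, with non-empty convex fibers. So it induces an isomorphism on $H_c^*$,
compatible with restrictions. We conclude that
\begin{equation}\label{eq:zero}
H_c^*(\{-\epsilon<f\le\epsilon\})=0.
\end{equation}

Shrink $\delta$ so that $\delta\le r/4C'$. Where $|\nu|\le\delta$ we may take
$u=-2C'\nu$, and \eqref{eq:normal} gives
\[
f\le\langle\nu,v_0\rangle-C'|\nu|^2\le-|\nu|^2.
\]
Also $f=0$ where $\nu=0$. Take $\epsilon<\delta^2$. Then
$O=\{|\nu|<\delta,\ f>-\epsilon\}$ is a non-empty open subset of $\widetilde M$,
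and it is open and closed in $\{-\epsilon<f\le\epsilon\}$. Since
$H_c^{2n+1}(O)\neq0$, this contradicts \eqref{eq:zero}. \qed

\section{Proof of Theorem \ref{thm:torus}}
We first reduce to a locally free action. The isotropy subspaces
$I_x=\{v\,|\,v^\#(x)=0\}$ are rational. Choose $x$ so that $I=I_x$ has the
largest dimension among those different from $V$. Let $F$ be the component
through $x$ of the common zero set of $I$. As a fixed component of a torus
preserving $\lambda$, it is a contact submanifold tangent to $R$.

By the slice theorem the translates $\gamma F$ form a locally finite family. So
the stabilizer $\Gamma_F$ acts cocompactly on $F$, and it preserves $I$. Thus
$V/I$ gives a local torus action on $F/\Gamma_F$, again with virtually solvable
monodromy. Each of its isotropy subspaces is zero or everything.

Suppose that this action has a fixed point. A non-zero weight at that point gives
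nearby points whose isotropy has codimension one. So $\dim V/I=1$, and Lemma
\ref{lem:crit} applies. We may therefore assume that the action is locally free.

By the Lie--Kolchin theorem we may assume that $\rho(\Gamma)$ is triangularizable
over $\mathbb C$. The fixed space of its commutator subgroup is then non-zero,
rational and invariant. Replace $V$ by a minimal non-zero rational invariant
subspace of this space. The $\mathbb Q$-algebra generated by the monodromy is now
commutative and acts irreducibly, so it is a number field $E$. Hence
\[
V\simeq E\otimes\R=\bigoplus_\sigma E_\sigma,
\]
where $E_\sigma$ is $\R$ or $\mathbb C$, and the monodromy acts by multiplication
by units.

Let $d_\sigma=\dim_\R E_\sigma$. The function
$N(\chi)=\prod_\sigma|\chi_\sigma|^{d_\sigma}$ on $V^*$ is invariant, so
$N\circ\mu$ descends to $M$. It is not identically zero, because
$\R_+\mu(\widetilde M)$ is open. Let $\mu_0$ be the value of $\mu$ at a maximum,
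and let $v_0=\nabla\log N(\mu_0)$.

Taylor's formula for $\log N$ gives \eqref{eq:normal}. All the components of
$v_0$ are non-zero. So for $w$ near $v_0$, a bound on $|Aw|$ bounds all the
conjugates of the unit $A$, which leaves finitely many $A$. Thus $v_0$ is
escaping, and Theorem \ref{thm:ext} applies. \qed

\section{Proof of Theorem \ref{thm:hom}}
\subsection{Preliminaries on lattices}
We use three known results. In each of them $G$ is a connected Lie group and
$\Gamma$ is a cocompact lattice.

\begin{itemize}
\item[(A)] (Mautner phenomenon, Moore \cite{Moore}.) For $Y\in\fr g$ let
$\fr j_Y$ be the smallest ideal such that $\Ad\exp(tY)$, $t\in\R$, is bounded on
$\fr g/\fr j_Y$. Let $J_Y$ be the corresponding connected normal subgroup. In a
unitary representation of $G$, every vector fixed by $\exp(\R Y)$ is fixed by
$J_Y$. Applying this to $G\times\R$ gives the same conclusion for eigenvectors.

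\item[(B)] (Mostow, Auslander; see \cite{Geng} and \cite[Chapter 8]{Rag}.) If $G$
has no non-trivial compact connected semisimple normal subgroup, then $\Gamma$
meets the nilradical, and hence also the center of the nilradical, in a
cocompact lattice. For any $G$ and any closed connected solvable normal subgroup
$Z$, the identity component of $\overline{\Gamma Z}$ is solvable.

\item[(C)] (Borel density theorem, Dani \cite{Dani}.) For a finite dimensional
real representation $\rho$ of $G$, the Zariski closure of $\rho(\Gamma)$ contains
every unipotent element of the real Zariski closure of $\rho(G)$.
\end{itemize}
We also use Chevalley's theorem that a linear Lie algebra and its algebraic hull
have the same commutator subalgebra.

Let $\lambda$ be the contact form of the theorem, and let $\omega=d\lambda$.
Dividing by the kernel of the action on $G/K$, we may assume that $\fr k$
contains no non-zero ideal of $\fr g$. We pull forms back to $\Gamma\backslash G$,
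and view elements of $\fr g$ as vector fields there. Forms then become functions
with values in $\bigwedge^*\fr g^*$. At each point $\ker\omega=\R X+\fr k$. We
are free to change $X$ by a $K$-fixed element of $\fr k$.

\begin{lemma}\label{lem:mautner}
The values of the function $\omega:\Gamma\backslash G\to\bigwedge^2\fr g^*$ have
bounded orbits under $\Ad\exp(tX)$. This function is invariant under right
translation by $J_X$, and the form $\omega$ on $G/K$ is invariant under left
translation by $J_X$.
\end{lemma}

\begin{proof}
The flow preserves $\omega$, so
$\omega(x\exp tX)=(\Ad\exp tX)^*\omega(x)$. Compactness gives the first claim.
It follows that the function $\omega$ is a finite sum of eigenfunctions of the
flow, and (A) applies to $L^2(\Gamma\backslash G)$. Finally $J_X$ is normal, so a
function on $G$ is right invariant under it if and only if it is left invariant.
\end{proof}

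We distinguish three cases, according to the ideal $\fr j=\fr j_X$.

\subsection{Case I, $\fr j=0$}
There is an inner product on $\fr g/\fr k$ invariant under $K$ and $\exp(\R X)$.
So the flow is isometric, and its closure in the isometry group of $M$ is a torus
preserving $\omega$ and $X$. Apply Lemmas \ref{lem:average} and \ref{lem:crit}.

\subsection{Case II, $\fr j$ is semisimple and non-zero}
We show that the flow is Anosov. Write $\fr g=\fr j\oplus\fr g'$ as a sum of
ideals, and take the real Jordan decomposition of the $\fr j$-component of $X$.
Its hyperbolic and nilpotent parts are not both zero, since $\fr j\ne0$. Let
$\eta$ be a non-zero one. It is fixed by $K$, and by Lemma \ref{lem:mautner} it
annihilates the values of $\omega$.

The coefficients of $\omega$ are constant along $\fr j$. So $d\omega=0$ implies
that $\omega(x)$ restricts to a 2-cocycle on $\fr j$. By Whitehead's lemma there
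is a unique function $m:\Gamma\backslash G\to\fr j^*$ with
$\omega(b,c)=m([b,c])$ for $b,c\in\fr j$. As $\eta$ annihilates $\omega(x)$, we
have $m([\fr g,\eta])=0$. The equation $d\omega(Y,b,c)=0$ reads
\[
Y\,m([b,c])=m([Y,[b,c]])+\omega([b,c],Y).
\]
Since $\fr j=[\fr j,\fr j]$, this gives $d(m(\eta))=i_\eta\omega$.

At a critical point of $m(\eta)$ we find that $\eta\in\R X+\fr k$. Also
$\eta\notin\fr k$, because $\eta$ is not elliptic. So we may assume that $X$ is a
multiple of $\eta$. Then $m(X)$ is a constant, which we call $-a$.

Let $f$ be a smooth flow invariant function on $M$. By (A) it is constant along
$\fr j$. Integrate
\[
m([b,c])=b\,\lambda(c)-c\,\lambda(b)-\lambda([b,c])
\]
against $f$ times the Haar measure. Writing $X$ as a sum of brackets, we get
\begin{equation}\label{eq:mean}
\int f\lambda(X)=a\int f.
\end{equation}
In particular $a>0$. If $X$ were nilpotent, the Jacobson--Morozov theorem would
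give $X\in[\fr j,X]$, and so $a=0$. Thus $X$ is hyperbolic.

Let $\kappa$ be the Killing form of $\fr j$, extended by zero on $\fr g'$, and put
$\theta=\kappa(X,\cdot)/\kappa(X,X)$. This vanishes on $\fr k$, whose elements are
elliptic and commute with $X$. So $\theta$ descends to $M$, with $\theta(X)=1$ and
$i_Xd\theta=0$. Orient $M$ by $\lambda\wedge\omega^n$, and set
\[
A_j=\int_M\theta\wedge d\theta^j\wedge\omega^{n-j}.
\]
The integrands are flow invariant. Also
$\lambda\wedge\Omega=\lambda(X)\,\theta\wedge\Omega$ for every $2n$-form $\Omega$
with $i_X\Omega=0$. So Stokes' theorem and \eqref{eq:mean} give, for $j<n$,
\[
A_j=\int_M\lambda\wedge d\theta^{j+1}\wedge\omega^{n-j-1}=aA_{j+1}.
\]
Since $A_0>0$ we get $A_n>0$, and so the homogeneous form $\theta$ is contact.
The kernel of $d\theta$ in $\fr g$ is the centralizer of $X$, which is therefore
$\R X+\fr k$. Hence the eigenvalues of $\ad X$ on $\fr g/(\R X+\fr k)$ are real
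and non-zero. The flow is Anosov, and it has periodic orbits by the Anosov closing
lemma.

\subsection{Case III, $\fr j$ is not semisimple}
Let $Z$ be the center of the nilradical of $G$. The radical of $\fr j$ contains a
minimal ideal of $\fr g$, and this lies in $\fr z$. So $\fr j\cap\fr z\ne0$. An
element of $\fr z$ lying in the Lie algebra of a compact subgroup is central in
$\fr g$, since its adjoint is both nilpotent and semisimple. In particular
$\fr z\cap\fr k=0$.

\subsubsection*{Step 1. The flow is tangent to tori}
Let $C$ be the largest compact connected semisimple normal subgroup of $G$, and
let $A$ be the identity component of $\overline{\Gamma Z}$. By (B), applied to
$G/C$, the group $\Gamma ZC$ is closed with identity component $ZC$. So
$A\subset ZC$. Again by (B), $A$ is solvable. Hence $A=ZT$ for a torus
$T\subset C$, and $A$ is abelian.

The group $\Gamma$ normalizes $A$, and $\Gamma\cap A$ is cocompact in $A$. So left
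translation on $G/K$ is a local torus action of $\fr a=\fr z\oplus\fr t$, with
lattice $\Lambda=\{v\,|\,\exp v\in\Gamma\}$. It preserves the vector field $X$.
The action of $\Gamma$ on $\fr t$ preserves a lattice and an inner product, so we
may assume that it is trivial.

Let $V_\omega\subset\fr a$ consist of the vectors whose flows preserve $\omega$.
It is the Lie algebra of a closed subgroup of $\fr a/\Lambda$, so it is rational.
It is $\Gamma$-invariant, and it is non-zero by Lemma \ref{lem:mautner}. By Lemma
\ref{lem:average} we may assume that $\lambda$ is $V_\omega$-invariant. By Lemma
\ref{lem:crit} we may also assume that
\begin{equation}\label{eq:nofixed}
\text{$\Gamma$ fixes no non-zero vector of $V_\omega$.}
\end{equation}

Let $V_0\subset V_\omega$ be a minimal non-zero rational invariant subspace. By
\eqref{eq:nofixed} and minimality it is spanned by the vectors $\Ad(\gamma)v-v$,
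with $v\in V_0$. So $V_0\subset\fr z$, and $V_0$ acts locally freely. By Lemma
\ref{lem:tangent} there are $g_0\in G$ and $v_0\in V_0$ with
\[
\Ad(g_0^{-1})v_0\equiv X\mod\fr k.
\]
The left side is fixed by $K$, since $\fr z\cap\fr k=0$. So we may assume that
$X=\Ad(g_0^{-1})v_0\in\fr z$.

Now $\ad X$ is nilpotent, so $X$ is central modulo the ideal $\fr j_X$ of this new
generator. Hence $\Ad(g)X-v_0\in\fr j_X\cap\fr z$ for every $g$. By Lemma
\ref{lem:mautner} we get $\Ad(G)X\subset V_\omega$.

Since $g\exp(tX)=\exp(t\Ad(g)X)g$, \emph{it suffices to show that
$\R_+\Ad(G)X$ contains a rational vector.}

\subsubsection*{Step 2. Changing the form}
By Step 1 the coefficients of $\lambda$ are constant along the flow. Put
\[
a=\lambda(X)>0,\qquad U=\R X+[\fr g,X]\subset V_\omega\cap\fr z,\qquad
m=\lambda|_U.
\]
Thus $m$ is a function $\Gamma\backslash G\to U^*$. Let $\fr s$ be the centralizer
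of $X$. We have
\begin{equation}\label{eq:m}
Ya=m([Y,X])\quad(Y\in\fr g),\qquad
s\,m(u)=m([s,u])\quad(s\in\fr s,\ u\in U).
\end{equation}
The first equation is $i_X\omega=0$. The second follows from it, because $sa=0$
and $sYa=[s,Y]a$.

\begin{lemma}\label{lem:stokes}
Let $\pi:\fr g\to U$ be a $K$-equivariant projection vanishing on $\fr k$. Then
$\theta=m\circ\pi$ descends to $M$, satisfies $i_Xd\theta=0$, and is contact on a
non-empty open set.
\end{lemma}

\begin{proof}
The form descends because $\lambda$ does. We have $\theta(X)=a$, and
$d\theta(X,Y)=-Ya+m([Y,X])=0$. We now use the known fact that a Reeb vector field
determines the volume, see Geiges \cite{Geiges}. Let $\beta=\lambda-\theta$. By
Stokes' theorem
\[
\int_M\lambda\wedge d\lambda^n-\int_M\theta\wedge d\theta^n
=\sum_{j=0}^n\int_M\beta\wedge d\theta^j\wedge d\lambda^{n-j}.
\]
Each integrand on the right is a top degree form annihilated by $i_X$, and so it
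vanishes. Hence $\theta\wedge d\theta^n$ is not identically zero.
\end{proof}

Elements of $U\cap(\fr k+\fr c)$ are central, so this space is zero by
\eqref{eq:nofixed}. We can therefore choose $\pi$ vanishing on $\fr k+\fr c$. As
$\fr c$ is an ideal commuting with $U$, \eqref{eq:m} shows that $\fr c$ lies in
the kernels of $\theta$ and $d\theta$. By the lemma $\fr c\subset\fr k$, and so
$\fr c=0$. Thus $\fr a=\fr z$.

\subsubsection*{Step 3. A reductive representation}
Let $L$ and $L_\Gamma$ be the Zariski closures of the images of $G$ and $\Gamma$
in $GL(\fr z)$. The group $L_\Gamma$ is defined over $\mathbb Q$. By (C) it
contains the normal algebraic subgroup of $L$ generated by the real unipotent
elements. That subgroup has the same unipotent radical as $L$, and the same as
$L_\Gamma$.

So the fixed space $V\subset\fr z$ of this unipotent radical is both rational and
$G$-invariant. It contains $V_0$ by minimality, and hence it contains $X$ and $U$.
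Let $\rho$ be the representation of $G$ on $V$. The algebraic hull $\fr l$ of
$\rho(\fr g)$ is the Lie algebra of a reductive group. So its nilpotent elements
lie in the semisimple algebra $[\fr l,\fr l]=\rho([\fr g,\fr g])$.

Let $\mathbf S$ be the Zariski closure of the group generated by $\rho(K)$ and
$\rho(\exp\fr s)$. It fixes $X$ and preserves $U$. Let $\fr u$ be the Lie algebra
of its unipotent radical. By Mostow \cite{Mostow}, $\mathbf S$ has a Levi subgroup
containing $\rho(K)$. Choose a projection $V\to U$ equivariant under this Levi
subgroup, and extend it to a projection $\pi$ as in Lemma \ref{lem:stokes}.

By \eqref{eq:m}, the resulting form $\theta$ is invariant under left translation
by $\exp V$. Let $\mu:G\to V^*$ be its moment map, and define $y:G\to V$, so that
\[
\langle\mu(g),v\rangle=\theta_g(\rho(g)^{-1}v),\qquad y(g)=\rho(g)X.
\]
We have $\langle\mu,y\rangle=a>0$. Let $O\subset G$ be the preimage of the open
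set where $\theta$ is contact. Since $V\cap\fr k=0$, \eqref{eq:crit} gives
\begin{equation}\label{eq:image}
\operatorname{im}d\mu_g=y(g)^\perp\qquad(g\in O).
\end{equation}
Finally let $N_g=(\rho(g)U)^\perp\subset V^*$. This is the conormal space at
$y(g)$ of the cone $\R_+\Ad(G)X$.

\begin{lemma}\label{lem:conormal}
For $g\in O$ we have $N_g\subset(\rho(g)\,\fr u\,\rho(g)^{-1})\cdot\mu(g)$.
\end{lemma}

\begin{proof}
For $Y\in\fr g$ let $D_Y=\rho(g)^{-1}d\mu_g(Y)\in V^*$. Explicitly,
\[
D_Y(w)=Y\,m(\pi w)-m(\pi[Y,w]).
\]
The first equation in \eqref{eq:m} gives $D_Y([Y',X])=D_{Y'}([Y,X])$.

By \eqref{eq:image}, each element of $U^\perp$ is $D_Y$ for some $Y$. For this $Y$
the symmetry gives $D_{Y'}([Y,X])=0$ for all $Y'$. So $[Y,X]=cX$ for a number $c$,
again by \eqref{eq:image}. Then $Ya=ca$, and as $a$ is positive on a compact
manifold, $c=0$. Thus $Y\in\fr s$, and \eqref{eq:m} gives
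\[
D_Y=m\circ(\rho(Y)\pi-\pi\rho(Y))=m\circ(B\pi-\pi B).
\]
Here $B\in\fr u$ is the component of $\rho(Y)$ in the unipotent radical. The Levi
component drops out because it commutes with $\pi$.

By \eqref{eq:m}, the functional $m(g)\in U^*$ has a bounded orbit under the group
generated by $K$ and $\exp\fr s$. On the subspace of such functionals $\mathbf S$
preserves an inner product, and so $\fr u$ acts trivially. Hence $m\circ B=0$ on
$U$. Therefore $D_Y=-m\circ\pi\circ B=B\cdot(m\circ\pi)$, as required.
\end{proof}

\subsubsection*{Step 4. Rational symmetries}
\begin{lemma}\label{lem:rational}
There is a rational subspace $\fr h\subset\fr{gl}(V)$ such that
$\langle\mu(g),\fr h\,y(g)\rangle=0$ for all $g\in G$, and
$N_g\subset\fr h\,\mu(g)$ for all $g\in O$.
\end{lemma}

\begin{proof}
Let $\fr i$ be the ideal of $[\fr l,\fr l]$ generated by $\fr u$. It is a sum of
non-compact simple ideals. So it is $G$-invariant, perfect, and spanned by
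nilpotent elements.

Lift $[\fr l,\fr l]$ to a semisimple subalgebra of $\fr g$. The lift $Y$ of an
element of $\fr u$ commutes with $X$, so $Ya=0$. Also $\ad Y$ is nilpotent and
$Y\in[\fr g,Y]$, so $Y\in\fr j_Y$. By (A), the function $a$ is invariant under a
connected normal subgroup $G_1$ with $\rho(\fr g_1)\supset\fr i$.

As a function on $G$, $a$ is then left invariant under the identity component
$G_2$ of $\overline{\Gamma G_1}$. By \eqref{eq:m} this means that
\[
\langle\mu(g),\rho(\fr g_2)y(g)\rangle=0\quad\text{for all }g.
\]
Now $\Gamma\cap G_2$ is a cocompact lattice in $G_2$. Let $\fr h_2$ be the Lie
algebra of the Zariski closure of $\rho(\Gamma\cap G_2)$, and put
$\fr h=[\fr h_2,\fr h_2]$. This is rational. It lies in $\rho(\fr g_2)$ by
Chevalley's theorem, which gives the first property. It contains $\fr i$ by (C),
and Lemma \ref{lem:conormal} gives the second.
\end{proof}

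\subsubsection*{Step 5. A dimension count}
Let $k=\dim V$. On an open dense subset of $G$, $\dim\fr h\,y(g)$ takes its
maximal value $d_1$. By \eqref{eq:image}, $(s,g)\mapsto s\mu(g)$ is a submersion
on $\R_+\times O$. So we can choose $g\in O$ in that subset such that
$d_2=\dim\fr h\,\mu(g)$ is the maximum of $\dim\fr h\chi$ over all $\chi\in V^*$.

Differentiating $\langle\mu,Hy\rangle=0$, for $H\in\fr h$, gives
\[
\langle d\mu,Hy\rangle=\langle H\mu,dy\rangle.
\]
Suppose that $H\mu(g)\in N_g$. Then the right side vanishes at $g$, so
$Hy(g)\in\R y(g)$ by \eqref{eq:image}. Pairing with $\mu(g)$ shows that
$Hy(g)=0$. Since $N_g\subset\fr h\,\mu(g)$, we obtain
\begin{equation}\label{eq:dim}
d_2\ge d_1+\dim N_g.
\end{equation}

Let $\mathcal Y$ be a small embedded piece of the orbit $\R_+\Ad(G)X$ through
$y(g)$. It has dimension $k-\dim N_g$. Near the point $(\mu(g),y(g))$ of
$V^*\times V$, consider
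\[
\mathcal Z=\{(\chi,w)\,|\,\langle\chi,\fr hw\rangle=0\},\qquad
\mathcal Z'=\{(\chi,w)\in\mathcal Z\,|\,w\in\mathcal Y\}.
\]
Projection to $\chi$ shows that $\mathcal Z$ is a manifold of dimension $2k-d_2$.
Projection to $w$ shows that $\mathcal Z'$ is a manifold of dimension
$2k-\dim N_g-d_1$. By \eqref{eq:dim}, $\mathcal Z'$ is open in $\mathcal Z$.

As $\fr h$ is rational, the fiber of $\mathcal Z$ over a rational $\chi$ is a
rational subspace of $V$. So rational points are dense in $\mathcal Z$, and one
of them lies in $\mathcal Z'$. Hence $\mathcal Y$ contains a rational vector. By
Step 1 the flow has a periodic orbit. \qed

\end{document}
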